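\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ds}{\partial_s}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}

\title[Which bipartite map models satisfy a differential equation?]{Which models of bipartite maps satisfy a differential equation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give a complex weight $p_k$ to each face of degree $k$, and count bipartite maps of all genera by edges, faces, black vertices and white vertices. Bonzom has shown that the generating function satisfies an algebraic differential equation in the edge variable when only finitely many weights are non-zero. We determine all the weights for which such an equation exists: it does if and only if $\sum_k p_kx^k$ is a rational function. No convergence or arithmetic assumption is made. For maps with face degrees in a given set, an equation exists exactly when the set is ultimately periodic, and this remains true when the maps are counted by edges only. We also obtain a converse, for Laguerre-type ensembles, to the classical fact that semiclassical weights lead to equations of Painlev\'e type.
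\end{abstract}

\maketitle

\section{Introduction}

A bipartite map is a graph with properly colored black and white vertices, embedded in a closed oriented surface so that its faces are discs. Once its $n$ edges are labeled, it is the same as a pair of permutations $\sigma_\bullet,\sigma_\circ\in\mathfrak S_n$ generating a transitive group. The cycles of $\sigma_\bullet$ and $\sigma_\circ$ are the vertices. The cycles of $\sigma_\bullet\sigma_\circ$ are the faces, and their lengths are the \emph{face degrees}. Writing $c(\cdot)$ for the number of cycles, the generating function of possibly disconnected maps is
\[
\tau(t,u,v;\mathbf q)=\sum_{n\ge0}\frac{t^n}{n!}\sum_{\sigma_\bullet,\sigma_\circ\in\mathfrak S_n}u^{c(\sigma_\bullet)}v^{c(\sigma_\circ)}\prod_{\gamma\text{ cycle of }\sigma_\bullet\sigma_\circ}q_{|\gamma|}.
\]
A \emph{model} is a sequence $\mathbf p=(p_1,p_2,\dots)$ of complex numbers. We attach to it the formal series
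\[
P(x)=\sum_{k\ge1}p_kx^k,\qquad F(t,u,v,z)=\ln\tau(t,u,v;z\mathbf p)\in\CC[u,v,z][[t]].
\]
Thus $F$ counts connected maps, with $t$ marking edges, $u$ and $v$ vertices, and $z$ faces. By Euler's formula it also records the genus. We call $F$ \emph{D-algebraic} if
\[
Q(t,u,v,z,F,\dt F,\dots,\dt^rF)=0
\]
for some non-zero polynomial $Q$. Such equations are the source of recurrences on the number of edges that hold in all genera at once.

\subsection*{Known equations}
Goulden and Jackson \cite{GJ} derived a recurrence of this kind for triangulations from the KP hierarchy. For bipartite maps, Carrell and Chapuy \cite{CC} treated $P=x^2$, and Kazarian and Zograf \cite{KZ} treated $P=x/(1-x)$. Bonzom \cite{Bon} recently obtained a differentially algebraic system for every polynomial $P$. Louf \cite{Louf} has a recurrence that is valid for all $P$, but it involves the series at transformed values of $u$ and $v$, so it is not a differential equation. It is natural to ask how far the list of models with a differential equation extends, and whether the transformations in Louf's formula can ever be unavoidable.

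\subsection*{Main result}
We answer both questions.

\begin{thm}\label{thm:main}
The series $F$ is D-algebraic if and only if $P$ is a rational function. If $P$ is a quotient of polynomials of degree at most $m$, then $F$ satisfies an equation of order at most $2m+2$.
\end{thm}

For example, there is no equation when $p_k$ is $1/k$, or $1/k!$, or the $k$-th Catalan number. By the Skolem--Mahler--Lech theorem, there is none for any choice of non-zero weights on the primes, or on the squares. For unweighted maps, the classification does not depend on which parameters are recorded.

\begin{thm}\label{thm:sets}
Let $D$ be a set of positive integers, and let $p_k$ be $1$ for $k\in D$ and $0$ otherwise. Let $m_n$ be the number of rooted bipartite maps with $n$ edges, of any genus, whose face degrees lie in $D$. The following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is ultimately periodic;
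\item[(ii)] $F$ is D-algebraic;
\item[(iii)] $\sum_nm_nt^n$ is D-algebraic.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} has consequences beyond the series $F$. Recall that $\ell$-constellations are counted by replacing $(\sigma_\bullet,\sigma_\circ)$ with $\ell$ permutations, whose cycles are marked by $u_1,\dots,u_\ell$.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] If $P$ is not rational, then for all $(u,v,z)\in\CC^3$ outside a countable union of algebraic hypersurfaces, the series $F\in\CC[[t]]$ is not D-algebraic.
\item[(b)] If $P$ is not rational, the generating function of $\ell$-constellations with face weights $z\mathbf p$ is not D-algebraic for any $\ell\ge2$.
\item[(c)] Let $W$ be real analytic on $[0,\infty)$ with $|W(x)|\le Cx$, and put
\[
y(s)=\ds\ln\det\Bigl(\int_0^\infty x^{i+j+\alpha}e^{zW(x)-sx}dx\Bigr)_{0\le i,j<N}.
\]
Suppose that one non-zero polynomial equation $Q(s,N,\alpha,z,y,\dots,\ds^ry)=0$ holds for large $s$, for all $N\ge1$, $\alpha>-1$ and real $z$. Then $W'$ is rational.
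\end{enumerate}
\end{cor}

\subsection*{Comparison with earlier work}
When $v$ is a positive integer, $\tau$ is a Hankel determinant, and rational $P$ corresponds to a semiclassical weight. Such weights are known to give equations of Painlev\'e type \cite{Mag,BEH}, and the string equations that we use go back to Freud and to \cite{BIZ}; see \cite{FG} for a combinatorial reading. The ``if'' part of Theorem \ref{thm:main} extends \cite{Bon} to unbounded degrees, but it is close to this classical theory. We give a short proof in which $v$ is an indeterminate.

The main contribution is the ``only if'' part, for which we know no precedent. It cannot be read off from any fixed matrix size. Indeed, if $P$ is merely algebraic, then the Hankel determinants have D-finite entries, so $F$ is D-algebraic for each positive integer $v$. The theorem says that the order and degree of these equations cannot both stay bounded. Our proof is algebraic, but it was guided by the eigenvalue instantons of matrix models \cite{Dav}. We do not treat non-bipartite maps.

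\subsection*{Plan}
Section \ref{sec:OP} collects the identities that come from orthogonal polynomials. Section \ref{sec:system} gives an explicit differential system and proves the ``if'' part of Theorem \ref{thm:main}. Section \ref{sec:planar} studies the planar limit, and Section \ref{sec:converse} proves the ``only if'' part and Corollary \ref{cor}. Theorem \ref{thm:sets} is proved in Section \ref{sec:sets}.

\section{Orthogonal polynomials and the string equations}\label{sec:OP}

We use the notation
\[
s=1/t,\qquad \ds=-t^2\dt,\qquad W(x)=\sum_{k\ge1}\frac{p_k}{k}x^k,\qquad w=e^{zW},
\]
and $(a)_m=a(a+1)\cdots(a+m-1)$. D-algebraicity can be expressed with $\ds$ as well as with $\dt$. The following remark lets us specialize equations.

\begin{lemma}\label{lem:minors}
Let $f$ be a series in $t$ whose coefficients are polynomials in parameters $\theta=(\theta_1,\theta_2,\dots)$ and possibly in other variables. Fix $r$ and $K$. The complex values of $\theta$ at which $f$ satisfies a non-zero polynomial equation of order at most $r$ and total degree at most $K$ are the common zeros of a family of polynomials in $\theta$. These polynomials vanish identically if and only if $f$ satisfies such an equation with coefficients in $\CC(\theta)$.
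\end{lemma}

\begin{proof}
An equation is a linear relation between finitely many monomials in $t$, the other variables and the derivatives of $f$. It exists if and only if all maximal minors of the matrix of their coefficients vanish.
\end{proof}

\subsection{The string equations}
For $j\in\ZZ$ let $\omega_{2j}=v+j$ and $\omega_{2j+1}=u+j+1$. Let $Z_{j,k}$ be the sum over the paths from $j$ to $j-1$ with $2k-1$ steps $\pm1$, where a step from $i$ to $i-1$ has weight $r_i$. The \emph{string equations}
\begin{equation}\label{string}
r_j=t\Bigl(\omega_j+z\sum_{k\ge1}p_kZ_{j,k}\Bigr),\qquad j\in\ZZ,
\end{equation}
determine series $r_j\in t\,\CC[u,v,z][[t]]$ order by order. By uniqueness, $r_{j+2}(u,v)=r_j(u+1,v+1)$. Put
\[
S_j=r_{2j}+r_{2j+1},\qquad R_j=r_{2j-1}r_{2j},\qquad S=S_0,\qquad R=R_0.
\]
Let $M_{k,j}$ be the sum over the paths from $0$ to $-j$ with $k$ steps in $\{0,\pm1\}$, where a level step at $i$ has weight $S_i$ and a down step from $i$ has weight $R_i$. Put $f_j=sM_{1,j}-z\sum_kp_kM_{k,j}$. Finally, define
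\[
\psi=\frac{\tau\bigl(t,u,v;(zp_k-x^{-k})_{k\ge1}\bigr)}{\tau(t,u,v;z\mathbf p)},
\]
and let $\psi_j$ be $\psi$ with $(u,v)$ replaced by $(u+j,v+j)$.

\begin{prop}\label{prop:identities}
With $u,v,z$ indeterminates,
\begin{gather}
\ds r_j=-r_j(r_{j+1}-r_{j-1}),\label{volterra}\\
R=uvt^2+\ds^2F,\qquad S=(u+v+1)t-\ds\bigl(F(u+1,v+1)-F(u,v)\bigr),\label{RS}\\
x\psi=x\psi_1+S\psi+R\psi_{-1}/x,\qquad \ds\psi=R\psi_{-1}/x,\label{lax}\\
f_0=u+v+1,\qquad x\dx\psi=\sum_{j\ge1}f_jx^{-j}\psi_{-j}.\label{xder}
\end{gather}
\end{prop}

\subsection{Proof by orthogonal polynomials}
At each order in $t$ these identities are polynomial in $v$. It is therefore enough to prove them when $v=N$ is a large integer. Set $\alpha=u-N$ and
\[
\cL(g)=\sum_{m\ge0}(\alpha+1)_m\,t^m\,[x^m](wg),\qquad g\in\CC[[x]].
\]
Checking on monomials, we find
\begin{equation}\label{rules}
\ds\cL(g)=-\cL(xg)+(\alpha+1)t\,\cL(g),\qquad
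\cL\bigl(xg'+(\alpha+1)g\bigr)=\cL\bigl((sx-zP)g\bigr).
\end{equation}

We recall the Wishart formula \cite{HSS}. For integers $M\ge n\ge1$,
\[
\tau(t,M,n;\mathbf q)=\mathbb E\exp\sum_{k\ge1}\frac{q_kt^k}{k}\operatorname{tr}(XX^*)^k,
\]
where $X$ is an $n\times M$ matrix of independent standard complex Gaussians. The eigenvalues of $XX^*$ have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^{M-n}e^{-x_i}$. Andr\'eief's identity and polynomiality in $\alpha$ give
\begin{equation}\label{hankel}
\det\bigl(\cL(x^{i+j})\bigr)_{0\le i,j<n}=e^{F(t,\alpha+n,n,z)}\prod_{j<n}j!\,(\alpha+1)_j\,t^{2j}.
\end{equation}
Hence $\cL$ has monic orthogonal polynomials $\pi_n$, with norms $h_n=\cL(\pi_n^2)$ equal to ratios of consecutive determinants. Heine's formula reads $\pi_{N+j}=x^{N+j}\psi_j$.

Put $x=y^2$ and extend $\cL$ by zero to odd series in $y$. By \eqref{hankel} for $\alpha$ and $\alpha+1$, there are monic orthogonal polynomials $T_n(y)$, and $T_{2n}(y)=\pi_n(y^2)$. Write $H_n$ for their norms. They satisfy $yT_n=T_{n+1}+\tilde r_nT_{n-1}$ with $\tilde r_n=H_n/H_{n-1}=O(t)$.

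Apply the second rule of \eqref{rules} to $g=T_nT_{n-1}/y$. Here $xg'=\frac12\partial_y(T_nT_{n-1})-\frac12g$, and $\cL(g)$ equals $H_{n-1}$ for odd $n$ and $0$ for even $n$. We get
\[
s\tilde r_n=\frac n2+\Bigl(\alpha+\frac12\Bigr)\mathbf 1_{n\text{ odd}}+z\sum_kp_k\frac{\cL(y^{2k-1}T_nT_{n-1})}{H_{n-1}}.
\]
This is \eqref{string} with $n=2N+j$. Moreover $r_{-2N}=0$, because $\omega_{-2N}=0$ and $r_j$ divides $Z_{j,k}$. By uniqueness, $r_j=\tilde r_{2N+j}$ for $j>-2N$. It follows that
\[
x\pi_{N+j}=\pi_{N+j+1}+S_j\pi_{N+j}+R_j\pi_{N+j-1},
\]
which gives the first identity of \eqref{lax}.

The first rule of \eqref{rules} gives $\ds\ln H_n=-\tilde r_n-\tilde r_{n+1}+(\alpha+1)t$. This implies \eqref{volterra} and
\begin{equation}\label{Sh}
S=-\ds\ln h_N+(\alpha+1)t,
\end{equation}
hence the formula for $S$ in \eqref{RS}. Differentiating $\cL(\pi_N\pi_n)=0$ for $n<N$ gives $\ds\pi_N=R\pi_{N-1}$, which is the second identity of \eqref{lax}. The coefficient of $x^{N-1}$ in $\pi_N$ is $-\sum_{-N\le j<0}S_j=\ds F-uvt$, so the same identity gives the formula for $R$.

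Finally, apply the second rule of \eqref{rules} to $g=\pi_N\pi_{N-j}$. Its right-hand side is $f_jh_{N-j}$. For $j=0$ we obtain $f_0=2N+\alpha+1$. For $j\ge1$ we obtain that $f_j$ is the coefficient of $\pi_{N-j}$ in $x\pi_N'$. This proves \eqref{xder}. \qed

\section{A differential system for rational weights}\label{sec:system}

For an indeterminate $a$, let $\rho_j(a)=\sum_ka^kZ_{j,k}$ and $g_j=1+\rho_j+\rho_{j+1}$.

\begin{lemma}\label{lem:rho}
We have $\rho_j(1+\rho_j)=ar_jg_{j-1}g_j$ and $\ds\rho_j=-r_j(g_j-g_{j-1})$.
\end{lemma}

\begin{proof}
Give weight $ar_i$ to a step from $i$ to $i-1$, so that $\rho_j$ counts all paths from $j$ to $j-1$. The closed paths at $j$ that start upwards are counted by $\rho_{j+1}$. Those that start downwards are counted by $\rho_j$, as one sees by reversing them. So $g_j$ counts closed paths at $j$.

Let $E^+$ count the closed paths at $j$ that never go below $j$, and let $E^-$ count the closed paths at $j-1$ that never go above $j-1$. Put $E=ar_jE^+E^-$. Cutting paths at the steps between $j$ and $j-1$ gives
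\[
\rho_j=\frac{E}{1-E},\qquad g_j=\frac{E^+}{1-E},\qquad g_{j-1}=\frac{E^-}{1-E},
\]
and the first identity follows.

Differentiating it, we get
\[
\frac{(1+2\rho_j)\,\ds\rho_j}{ar_jg_{j-1}g_j}=\ds\ln(r_jg_{j-1}g_j).
\]
This linear system determines the $\ds\rho_j$ order by order in $a$, so it is enough to check the proposed values. Subtracting the first identity at $j$ and at $j+1$ gives $a(r_{j+1}g_{j+1}-r_jg_{j-1})=\rho_{j+1}-\rho_j$. The proposed values therefore give
\[
\ds\ln g_j=r_{j+1}-r_j-\frac{\rho_{j+1}-\rho_j}{ag_j}.
\]
With \eqref{volterra}, both sides of the system become $(1+2\rho_j)(1/g_j-1/g_{j-1})/a$.
\end{proof}

\begin{thm}\label{thm:system}
Let $p_k=\sum_{i=1}^mc_ia_i^k$ with all $a_i\neq0$. Put $\xi_i=\rho_{-1}(a_i)$, $\eta_i=\rho_0(a_i)$ and $\gamma_i=1+\xi_i+\eta_i$. Then
\begin{gather*}
r_{-1}=t\Bigl(u+z\sum_ic_i\xi_i\Bigr),\qquad r_0=t\Bigl(v+z\sum_ic_i\eta_i\Bigr),\qquad (t^2\dt)^2F=r_{-1}r_0-uvt^2,\\
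t^2\dt\xi_i=r_{-1}\gamma_i-\frac{\xi_i(1+\xi_i)}{a_i\gamma_i},\qquad
t^2\dt\eta_i=\frac{\eta_i(1+\eta_i)}{a_i\gamma_i}-r_0\gamma_i.
\end{gather*}
\end{thm}

\begin{proof}
The first line follows from \eqref{string} and \eqref{RS}. For the second, take $j=-1$ and $j=0$ in Lemma \ref{lem:rho}, and use its first identity to eliminate $g_{-2}$ and $g_0$.
\end{proof}

When the $a_i$ are the $m$-th roots of unity, this is an explicit system for maps whose face degrees lie in prescribed residue classes modulo $m$.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:main}]
Treat the $a_i$ and $c_i$ as indeterminates. By Theorem \ref{thm:system}, the field generated by the $2m$ series $\xi_i,\eta_i$ over $\CC(t,u,v,z,\mathbf a,\mathbf c)$ is stable under $\ds$ and contains $\ds^2F$. So $\ds^2F,\dots,\ds^{2m+2}F$ are algebraically dependent, by an equation of some degree $K$.

By Lemma \ref{lem:minors}, an equation of order at most $2m+2$ and bounded degree then exists for all complex $\mathbf a,\mathbf c$. By the same lemma with $\theta=\mathbf p$, it exists for every coefficientwise limit of the series $\sum_ic_ia_ix/(1-a_ix)$. Every quotient of polynomials of degree at most $m$ that vanishes at $0$ is such a limit: perturb its denominator so that it has $m$ simple roots.
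\end{proof}

\section{The planar limit}\label{sec:planar}

Let $F^0$ be the series obtained from $F$ by setting $p_1=0$. Rescaling the eigenvalues in the Wishart formula gives
\[
F(t)=F^0\Bigl(\frac{t}{1-zp_1t}\Bigr)-uv\ln(1-zp_1t).
\]
So $F$ is D-algebraic if and only if $F^0$ is. In this section and in the proof of the ``only if'' part we may thus assume that
\[
p_1=0\qquad\text{and}\qquad P\ne0.
\]

\subsection{Tame series}
We substitute
\[
z=1/\hbar,\qquad t=\hbar/\sigma,\qquad\text{so that}\qquad \ds=\hbar\partial_\sigma.
\]
This substitution is injective on monomials. Since $p_1=0$, a monomial $t^nz^f$ of $F$, $\psi$ or $r_j$ has $f\le n/2$. These series therefore become elements of
\[
\cA=\Lambda[u,v][[\hbar]],\qquad\text{where }\Lambda=\CC((x))[\sigma,\sigma^{-1}].
\]
Call an element of $\cA$ \emph{tame} if, for every $n$, its coefficient of $\hbar^n$ has degree at most $n$ in $(u,v)$. With $U=\hbar u$ and $V=\hbar v$, the tame elements form the ring $\Lambda[[U,V,\hbar]]$. The \emph{symbol} $\bar\Phi\in\Lambda[[U,V]]$ of a tame $\Phi$ is its value at $\hbar=0$.

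Equation \eqref{string} becomes
\begin{equation}\label{scaled}
\sigma r_j=\hbar\omega_j+\sum_{k\ge2}p_kZ_{j,k}.
\end{equation}
Hence the $r_j$ are tame, and $r_{j+2}(U,V)=r_j(U+\hbar,V+\hbar)$. Let $A$ be the common symbol of the $r_j$ with $j$ odd, and $B$ that of the $r_j$ with $j$ even. Then
\[
U=\sigma A-\varphi_1(A,B),\qquad V=\sigma B-\varphi_2(A,B),
\]
where $\varphi_1,\varphi_2\in\CC[[A,B]]$ have no terms of degree less than $2$. In particular $\Lambda[[U,V]]=\Lambda[[A,B]]$. Let $J$ be the Jacobian matrix of $(\varphi_1,\varphi_2)$, let $\Delta=\det(\sigma-J)$, and consider
\[
\cR=\CC[[A,B]][\sigma,\sigma^{-1},\Delta^{-1}]\ \subset\ \Lambda[[A,B]].
\]
The elements of $\cR$ are \emph{rational} in $\sigma$ when $A$ and $B$ are fixed. The next lemma says that this holds in every genus.

\begin{lemma}\label{lem:R}
For all $k\ge0$ we have $\ds^kS\in\cR[[\hbar]]$.
\end{lemma}

\begin{proof}
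The derivations $\partial_U$ and $\partial_V$ are combinations of $\partial_A$ and $\partial_B$ whose coefficients are entries of $(\sigma-J)^{-1}$. So they preserve $\cR$. The derivative in $\sigma$ at fixed $U,V$ differs from the one at fixed $A,B$ by $-A\partial_U-B\partial_V$, so it also preserves $\cR$.

Write $r_1=\sum_n\hbar^nA_n$ and $r_0=\sum_n\hbar^nB_n$, with $A_0=A$ and $B_0=B$. Expand all the other $r_j$ by Taylor's formula, and take the coefficient of $\hbar^n$, $n\geq1$, in \eqref{scaled} for $j=1,0$. It expresses $(\sigma-J)(A_n,B_n)^{\mathsf T}$ as a polynomial over $\CC[[A,B]]$ in the series $(\partial_U+\partial_V)^iA_l$ and $(\partial_U+\partial_V)^iB_l$ with $l<n$. The sum over $k$ converges because its $k$-th term has order at least $k-n$ in $A,B$. By induction $A_n,B_n\in\cR$.
\end{proof}

\subsection{Two symbols}
Define
\[
\kappa=\sqrt{(x-A-B)^2-4AB},\qquad \frac1\kappa=\sum_{k\ge0}\ell_k(A,B)\,x^{-k-1},
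\]
where $\ell_0=1$ and $\ell_k$ is a homogeneous polynomial of degree $k$. Let
\[
G=\sum_{n,k\ge0}p_{n+k+1}\,\ell_k(A,B)\,x^n\in\CC[[x,A,B]]
\]
be the part of $P/\kappa$ with non-negative powers of $x$. At $A=B=0$ it equals $W'$.

\begin{lemma}\label{lem:symbols}
The series
\[
\lambda=S-x+2\,\ds\ln\psi,\qquad Y=W'-\sigma+\frac{U+V}{x}+2\hbar\,\dx\ln\psi
\]
are tame. Their symbols are $\bar\lambda=-\kappa$ and $\bar Y=\kappa\,(G-\sigma)/x$.
\end{lemma}

\begin{proof}
The series $\ln\psi$ counts connected maps with $f'\ge1$ marked faces, a marked face of degree $k$ having weight $-x^{-k}$. By Euler's formula, such a map of genus $g$ contributes to $\hbar\ln\psi$ a monomial in $U,V$ that is divisible by $UV$, times $\hbar^{2g+f'-1}$. So $\hbar\ln\psi$ is tame, and therefore so are $\lambda$ and $Y$. It also follows that $\psi_j/\psi$ is tame, with symbol $(\zeta/x)^j$ for a series $\zeta\in x+(A,B)\CC[x^{-1}][[A,B]]$ independent of $j$. By \eqref{lax},
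\[
x=\zeta+A+B+AB/\zeta,\qquad\text{so}\qquad \kappa=\zeta-AB/\zeta,
\]
and $\bar\lambda=A+B-x+2AB/\zeta=-\kappa$.

Expand $\sigma x-P(x)=\sum_{j\in\ZZ}e_j\zeta^j$ in powers of $\zeta$. By symmetry $e_{-j}=(AB)^je_j$. By the definition of $f_j$, the symbol of $\hbar f_j$ is $e_{-j}$. So \eqref{xder} gives $e_0=U+V$ and
\[
x\bar Y=P-\sigma x+e_0+2\sum_{j\ge1}e_{-j}\zeta^{-j}=-\sum_{j\ge1}e_j\bigl(\zeta^j-(AB/\zeta)^j\bigr).
\]
Each difference on the right is $\kappa$ times a polynomial in $x,A,B$. Thus $x\bar Y/\kappa$ has no negative powers of $x$. The middle expression shows that it differs from $(P-\sigma x)/\kappa$ by negative powers only. Hence it equals $G-\sigma$.
\end{proof}

\section{Differential equations force rational weights}\label{sec:converse}

\subsection{Strategy}
When $u$ is a negative integer and $v$ a positive integer, $\tau$ is a polynomial in $t$. At these points, the linearization of any differential equation has rational coefficients. The derivative with respect to $u$ solves the linearized equation up to a rational function, and it is essentially a Laplace transform of $w$. This gives a linear differential relation for $w$ at each such point.

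We interpolate these relations in $(u,v)$ and pass to the planar limit. The outcome is that the characteristic polynomial of the linearized equation vanishes where $\bar Y$ does, that is, at $\sigma=G$. By Lemma \ref{lem:R} this polynomial is rational in $\sigma$, so $G$ must be algebraic. A monodromy argument then shows that $P$ is rational.

\subsection{The linearized equation}

\begin{prop}\label{prop:Galg}
If $F$ is D-algebraic, then $G$ satisfies a non-zero polynomial equation $E(G,x)=0$ with coefficients in $\CC[[A,B]]$.
\end{prop}

\begin{proof}
\emph{Step 1: linearization.} By \eqref{RS}, $S$ is D-algebraic. Choose a non-zero polynomial $Q(t,u,v,z,y_0,\dots,y_r)$ that vanishes at $y_j=\ds^jS$ and has minimal degree in the $y_j$. Let $Q_j$ be the value of $\partial Q/\partial y_j$ there. By minimality, the $Q_j$ are not all zero. By Lemma \ref{lem:R} they lie in $\cR((\hbar))$. After multiplying $Q$ by a positive or negative power of $z$, we may assume that
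\[
Q_j\in\cR[[\hbar]]\ \text{ for all }j,\qquad\text{and some }\bar Q_j\ne0.
\]
Define the tame series
\[
b=\sum_{j=0}^rQ_j\,(\ds+\lambda)^{j+1}(1).
\]
Since $\ds=\hbar\partial_\sigma$, Lemma \ref{lem:symbols} gives
\begin{equation}\label{bbar}
\bar b=\sum_{j=0}^r\bar Q_j\,(-\kappa)^{j+1}.
\end{equation}

\smallskip
\emph{Step 2: polynomial points.} Fix integers $M,N\ge1$. In this step we set $v=N$, and all series are evaluated at $u=-M$. We write $\delta$ for the derivative in $u$ at that point. There $\alpha=-L-1$ with $L=M+N-1$. As $(\alpha+1)_m=0$ for $m>L$, all the moments $\cL(x^i)$ are polynomials in $t$ and $z$. The determinants \eqref{hankel} remain non-zero for $n\le N+1$. So $h_N$, $S$, the $Q_j$ and the coefficients of $\pi_N$ all lie in $\KK=\CC(z,t)$. Write $\equiv$ for equality modulo $\KK$ in $\CC(z)((t))$. Differentiating $Q=0$ in $u$ gives
\begin{equation}\label{lin}
\sum_jQ_j\,\ds^j(\delta S)\equiv0.
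\end{equation}

For $g\in\CC[z]((x))$, define the formal Laplace transform
\[
\widehat g=\sum_{m\ge0}m!\,t^{m+1}[x^m]g.
\]
It satisfies
\begin{equation}\label{laplace}
s\,\widehat g=\widehat{g'}+[x^0]g,\qquad \ds\widehat g=-\widehat{xg}+t\,[x^{-1}]g.
\end{equation}
Let $\cI$ be the $\KK$-linear map on $\KK[x,x^{-1}]$ with $\cI(x^i)=\widehat{x^iw}$. For $m>L$ we have $\delta(\alpha+1)_m=C\,(m-L-1)!$, where $C=(-1)^LL!$. Therefore $\delta\cL(x^i)\equiv Ct^L\,\cI(x^{\alpha+i})$. Since $\delta\pi_N$ has degree less than $N$, it is orthogonal to $\pi_N$, and so
\[
\frac{\delta h_N}{h_N}\equiv C\,\nu\,\cI(x^\alpha\pi_N^2),\qquad\text{where }\nu=t^L/h_N.
\]
By \eqref{Sh} we have $\delta S\equiv-\ds(\delta h_N/h_N)$ and $\ds\ln\nu=S$. Suppose that $\beta\in\KK(x)$ is such that $\pi_N^2\beta$ is a Laurent polynomial. Then \eqref{laplace} gives
\[
\ds\bigl(\nu\,\cI(x^\alpha\pi_N^2\beta)\bigr)\equiv\nu\,\cI\bigl(x^\alpha\pi_N^2\,(\ds+\lambda)\beta\bigr).
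\]
As $x^\alpha\pi_N^2=x^{u+v}\psi^2$, equation \eqref{lin} becomes $\cI(x^{u+v}\psi^2b)\equiv0$.

Clear denominators. There is a non-zero $e\in\CC[z,s]$ such that
\[
e\,x^{u+v}\psi^2b=\sum_{j\geq0}s^j\Phi_j,\qquad \Phi_j\in\CC[z,x,x^{-1}],
\]
and such that the image of this finite sum under $\cI$ lies in $\CC[z,s]$. Put $g=\sum_j\dx^j(w\Phi_j)$. By \eqref{laplace}, $\widehat g\in\CC[z,s]$. But $\widehat g$ has only positive powers of $t$, so $\widehat g=0$ and $g\in\CC[z,x^{-1}]$. On the other hand, $g=e^{zW}\Xi$ with
\[
\Xi=\sum_j(\dx+zW')^j\Phi_j\in\CC((x))[z].
\]
Differentiating in $z$ gives $W\,\Xi\,g=\Xi\,\partial_zg-g\,\partial_z\Xi$. Since $W\neq0$, comparing degrees in $z$ shows that
\begin{equation}\label{Xi}
\Xi=0.
\end{equation}

\smallskip
\emph{Step 3: interpolation.} Let $u,v$ be indeterminates again. The operator
\[
\cD=W'+\hbar\Bigl(\dx+\frac{u+v}{x}\Bigr)
\]
is invertible on $\CC((x))[u,v][[\hbar]]$, because $W'\ne0$. Define a map $\cJ$ from $\cA$ to this ring by $\cJ(\sigma^jg)=\cD^jg$, for $j\in\ZZ$ and $g$ free of $\sigma$. Extend it by linearity and $\hbar$-adic continuity. It commutes with the specialization of $u$ and $v$, and it has two properties.
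\begin{itemize}
\item For $e\in\CC[\sigma,\hbar]$ we have $\cJ(e\Phi)=e(\cD,\hbar)\,\cJ(\Phi)$. If $e\neq0$, the operator $e(\cD,\hbar)$ is injective. Indeed, its lowest term in $\hbar$ is multiplication by a non-zero polynomial in the non-constant series $W'$.
\item We have $\Phi-\cJ(\Phi)\in(\cD-\sigma)\cA$, since $\cD-\sigma$ divides $\sigma^j-\cD^j$.
\end{itemize}
Now $s=z\sigma$ and $x^{-u-v}(\dx+zW')x^{u+v}=z\cD$. So, up to a power of $\hbar$, equation \eqref{Xi} says that $\cJ(e\psi^2b)=0$ at $(u,v)=(-M,N)$. By the first property, $\cJ(\psi^2b)$ vanishes at all these points. Its coefficients in $\hbar$ are polynomials in $(u,v)$, so it vanishes identically.

By the second property, and because $\psi$ is invertible in $\cA$, we can write $\psi^2b=(\cD-\sigma)(\psi^2c)$ with $c\in\cA$. Equivalently,
\begin{equation}\label{exact}
b=Yc+\hbar\,\dx c.
\end{equation}

\smallskip
\emph{Step 4: the symbol.} Write $b=\sum b_n\hbar^n$, $Y=\sum Y_n\hbar^n$ and $c=\sum c_n\hbar^n$ in $\cA$. Then $Y_0=W'-\sigma$, and \eqref{exact} reads
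\[
(W'-\sigma)\,c_n=b_n-\sum_{i\ge1}Y_ic_{n-i}-\dx c_{n-1}.
\]
By induction $c_n$ has degree at most $n$ in $(u,v)$. So $c$ is tame, and Lemma \ref{lem:symbols} gives
\[
\bar b=\bar Y\bar c=(G-\sigma)\,\kappa\,\bar c/x\qquad\text{in }\Lambda[[A,B]].
\]
Multiply \eqref{bbar} by a power of $\sigma\Delta$. The result is $\chi(\sigma,\kappa)$, where $\chi$ is a non-zero polynomial in two variables over $\CC[[A,B]]$. It is divisible by $G-\sigma$ in $\Lambda[[A,B]]$.

The series $G$ is invertible in $\CC((x))[[A,B]]$, so we may substitute $\sigma=G$. This gives $\chi(G,\kappa)=0$. The product $E(\sigma,x)=\chi(\sigma,\kappa)\,\chi(\sigma,-\kappa)$ is a non-zero polynomial in $\sigma$ and $\kappa^2=(x-A-B)^2-4AB$. It is therefore a non-zero polynomial in $\sigma$ and $x$, and $E(G,x)=0$.
\end{proof}

\subsection{Monodromy}
The following proposition completes the proof of Theorem \ref{thm:main}.

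\begin{prop}
If $E(G,x)=0$ for a non-zero polynomial $E$ over $\CC[[A,B]]$, then $P$ is rational.
\end{prop}

\begin{proof}
As in Lemma \ref{lem:minors}, the hypothesis says that the maximal minors of the matrix of $x$-coefficients of finitely many monomials $x^iG^j$ vanish in $\CC[[A,B]]$. Setting $A=B=0$ shows that $W'$ is algebraic. So $P$ is algebraic, and it converges in a disc $|x|<\varrho$. The minors are then convergent series, and they vanish for all small values of $A$ and $B$. For such values, $G$ is an algebraic function of $x$.

Take $A=B=\beta/4$, where $0<\beta<\varrho$ is small and is not a singular point of any branch of $P$. Then $\kappa=\sqrt{x(x-\beta)}$, which is holomorphic and non-zero for $|x|>\beta$. In the annulus $\beta<|x|<\varrho$, the function $G$ is the non-negative part of the Laurent series of $P/\kappa$. Hence $G$ is holomorphic for $|x|<\varrho$, and the algebraic function
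\[
K=P-\kappa G
\]
extends holomorphically to the whole region $|x|>\beta$.

Choose a base point slightly to the right of $\beta$. Loops that avoid the singular points act by automorphisms on the Galois closure of $\CC(x,P,G,\kappa)$ over $\CC(x)$, and this action factors through a finite group. Let $\iota$ be the small circle around $\beta$. It fixes $G$ and every branch of $P$, and it changes the sign of $\kappa$. So $\iota K=2P-K$. Let $\gamma$ be any loop in $|x|>\beta$, so that $\gamma K=K$. The element $\vartheta=\iota\gamma\iota\gamma^{-1}$ fixes every branch of $P$, and
\[
\vartheta K=\iota\gamma(2P-K)=\iota(2\gamma P-K)=K+2(\gamma P-P).
\]
Therefore $\vartheta^nK=K+2n(\gamma P-P)$. Since $\vartheta$ has finite order, $\gamma P=P$.

Thus $P$ is single-valued on $|x|>\beta$, and it is holomorphic on $|x|<\varrho$. A single-valued algebraic function is rational.
\end{proof}

\subsection{Applications}
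We now prove Corollary \ref{cor}.

(a) Apply Lemma \ref{lem:minors} with $\theta=(u,v,z)$. By Theorem \ref{thm:main}, for each pair $(r,K)$ the parameters that admit an equation form a proper algebraic subset. There are countably many pairs.

(b) Replace $t$ with $t/(u_3\cdots u_\ell)$. The coefficients of the series of connected constellations become polynomials in $\theta=(1/u_3,\dots,1/u_\ell)$. At $\theta=0$ only the terms with $\sigma_3=\dots=\sigma_\ell=\mathrm{id}$ survive, and the series reduces to $F$. By Lemma \ref{lem:minors}, an equation for constellations would give one for $F$.

(c) Let $P$ be the Taylor series of $xW'$, and put $(u,v)=(N+\alpha,N)$. By Watson's lemma and \eqref{hankel}, $y$ has the asymptotic expansion $\ds F-uvt$ as $s\to\infty$. The derivatives of the moments are again moments, so this expansion can be differentiated. Hence $\ds F-uvt$ satisfies $Q=0$ on a Zariski dense set of parameters, and therefore identically. By Theorem \ref{thm:main}, $P$ is rational. \qed

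\section{Counting by edges only}\label{sec:sets}

We prove Theorem \ref{thm:sets}. A series with coefficients in $\{0,1\}$ is rational if and only if they are ultimately periodic, so (i) and (ii) are equivalent by Theorem \ref{thm:main}. Since $\sum_nm_nt^n=t\dt F(t,1,1,1)$, Lemma \ref{lem:minors} shows that (ii) implies (iii).

To prove that (iii) implies (i), we use a theorem of Duffin and Schaeffer \cite{DS}: \emph{if the coefficients of a power series take finitely many values, and its sum is bounded in some sector of the unit disc, then the coefficients are ultimately periodic.} We also use the fact that equations between factorially divergent series become linear at large order, an idea that goes back to Bender \cite{Ben}.

Set $u=v=z=1$ and write $w=\sum_nw_nx^n$. Then $0\le w_n\le1$, because $w$ is dominated coefficientwise by $1/(1-x)$. By \eqref{hankel} with $n=1$ and $\alpha=0$,
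\[
\tau=\sum_nn!\,w_nt^n.
\]
Assume (iii). Then $\tau$ is D-algebraic. Take an equation of minimal degree in the series $(t\dt)^j\tau$, $0\le j\le r$. Its linearization at $\tau$ is a non-zero operator $\sum_{i\geq0}\sum_{j\le r}l_{ij}\,t^i(t\dt)^j$.

Fix a large $K$, and expand the equation around the truncation of $\tau$ at order $K$. A product of at least two tails contributes $O(n^C(n-K)!)$ to the coefficient of $t^n$. Here $C$ depends only on the equation, because $n_1!\,(n-n_1)!\le(K+1)!\,(n-K-1)!$ for $K<n_1<n-K$. The terms that are linear in the tail and carry a factor $t^i$ with $i>K$ obey the same bound. Therefore
\[
\sum_{i\le K}\sum_{j\le r}l_{ij}\,(n-i)^j\,(n-i)!\;w_{n-i}=O\bigl(n^C(n-K)!\bigr).
\]
Let $\mu=\max\{j-i:l_{ij}\ne0\}$. Multiply by $n^{2-\mu}/n!$ and expand in powers of $1/n$. If $K$ is large enough, we find polynomials $e_0,e_1$ and $e_2=\sum_{j-i=\mu}l_{ij}x^i\ne0$ such that
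\[
n^2[x^n](e_2w)+n\,[x^n](e_1w)+[x^n](e_0w)=O(1/n).
\]
It follows that, as $|x|\to1$,
\[
(x\dx)^2(e_2w)+x\dx(e_1w)+e_0w=O\Bigl(\ln\frac1{1-|x|}\Bigr).
\]

Choose a closed arc of the unit circle on which $e_2$ does not vanish. The right-hand side is integrable along radii, so Gr\"onwall's inequality shows that $w$ and $w'$ are bounded in the sector over this arc. Hence $w$ extends continuously to the arc. It cannot vanish on the whole arc, and $w=e^W$ has no zero inside the disc. So $|w|$ is bounded below in a smaller sector, and $P=xw'/w$ is bounded there. By the theorem of Duffin and Schaeffer, $D$ is ultimately periodic. \qed

\end{document}
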